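\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\sect}[1]{\bigskip{\bf #1}\,\,\,}

\begin{document}

\begin{Large}
\centerline{\bf A short proof of Moshchevitin's inequality}
\centerline{\bf for linear forms in two variables}
\end{Large}

\vskip+1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\begin{small}
Let $\alpha\ge 1$ and $\beta$ be the uniform and the ordinary Diophantine exponents of a non-degenerate system of $n\ge 2$ linear forms in two variables. Moshchevitin sharpened Jarn\'{\i}k's bound $\beta\ge\alpha(\alpha-1)$ to
$$
\bigl(\beta-\max(1,\alpha-1)\bigr)\bigl(\beta-\alpha(\alpha-1)\bigr)\ge\alpha^2(\alpha-1).
$$
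We give a short self-contained proof. Instead of best approximations it uses a sequence in which the error is at least halved at each step. For this sequence the main geometric lemma follows from one $2\times2$ minor and Minkowski's theorem for a parallelogram.
\end{small}

\vskip+1cm

\sect{1. Jarn\'{\i}k's inequality.}
Let $\Theta$ be a real matrix with $n$ rows $(\theta_j^1,\theta_j^2)$, $1\le j\le n$, and let $|\cdot|$ denote the sup-norm. For $t\ge1$ put
$$
\psi_\Theta(t)=\min\{|\Theta\bx-\by|:\ \bx\in\mathbb{Z}^2,\ \by\in\mathbb{Z}^n,\ 0<|\bx|\le t\}.
$$
The {\it uniform} and the {\it ordinary} exponents of $\Theta$ are
\begin{align*}
\alpha(\Theta)&=\sup\{\gamma:\ \limsup_{t\to\infty}t^\gamma\psi_\Theta(t)<\infty\},\\
\beta(\Theta)&=\sup\{\gamma:\ \liminf_{t\to\infty}t^\gamma\psi_\Theta(t)<\infty\}.
\end{align*}
The definitions give $\beta(\Theta)\ge\alpha(\Theta)$. When $\alpha(\Theta)>2$, a classical result says more.

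\medskip
{\bf Theorem A.} (V. Jarn\'{\i}k \cite{J})\,\,{\it If $\psi_\Theta$ never vanishes, then}
$$
\beta(\Theta)\ge\alpha(\Theta)(\alpha(\Theta)-1).
$$

M. Laurent \cite{L} showed that this is optimal for $n=1$. For matrices consisting of one row or one column of any length, the optimal bounds are due to A. Marnat and N. Moshchevitin \cite{MM}. For $n\ge2$ forms in two variables, Moshchevitin \cite{M} improved Theorem A whenever $1<\alpha(\Theta)<\infty$ and the system is non-degenerate, after a first step in \cite{M0}. His result is Theorem 1 below. O. German's survey \cite{G} describes the wider subject.

The laborious part of \cite{M} is its Lemma 3, which concerns consecutive best approximations lying in one plane. It is proved by passing to ``spherical'' best approximations and studying their position on a family of ellipses. Statements of this type are still in use. Marnat, Moshchevitin and J. Schleischitz \cite{MMS} devote an appendix to adapting this lemma. M. Lavrov \cite{La} uses successive minima to prove a related inequality for subspaces of any dimension, assuming that the ratios of consecutive errors are bounded. We know of no earlier proof of Theorem 1 other than the one in \cite{M}.

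\sect{2. The theorem.}
For $\alpha\ge1$ put $\mu=\max(1,\alpha-1)$, and let $G(\alpha)$ be the larger root of
\begin{equation}\label{eq}
(G-\mu)\bigl(G-\alpha(\alpha-1)\bigr)=\alpha^2(\alpha-1).
\end{equation}
Thus $G$ is the continuous function
$$
G(\alpha)=
\begin{cases}
\frac12\left(\alpha^2-\alpha+1+\sqrt{(\alpha^2-\alpha+1)^2+4\alpha(\alpha-1)^2}\right),&1\le\alpha\le2,\\[4pt]
\frac12\left(\alpha^2-1+\sqrt{(\alpha^2-1)^2+4\alpha(\alpha-1)}\right),&\alpha\ge2.
\end{cases}
$$
We also put $G(\infty)=\infty$.

\medskip
{\bf Theorem 1.} (N. Moshchevitin \cite{M})\,\,{\it Let $n\ge2$, and let the vectors
\begin{equation}\label{rows}
(1,0),\ (0,1),\ (\theta_1^1,\theta_1^2),\ \dots,\ (\theta_n^1,\theta_n^2)
\end{equation}
span a space of dimension at least four over $\mathbb{Q}$. If $\alpha(\Theta)\ge1$, then}
$$
\beta(\Theta)\ge G(\alpha(\Theta)).
$$

{\bf Remark 1.}
W.M. Schmidt noticed that the statement in \cite{M} contains misprints (see \cite[Section 4.3.4]{G}). Our formulation differs from the printed one in two places. First, we have $n\ge2$ in place of $n\ge3$. Second, the closed formula for $1\le\alpha\le2$ is printed in \cite{M} with $4\alpha^2(\alpha-1)$ in place of $4\alpha(\alpha-1)^2$. The bound that is proved there is $\alpha g$, where $g$ is the larger solution of
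$$
\alpha g=\mu+\frac{\alpha(\alpha-1)}{g-\alpha+1}.
$$
This is equation (\ref{eq}) with $G=\alpha g$, so the bound is exactly ours. The misprinted expression simplifies to $\alpha^2$. In Section 8 we show that the theorem would be false with that value.

\medskip
{\bf Remark 2.}
The proof combines the same three inequalities as \cite{M}: the estimate (\ref{plane}) for a plane, Jarn\'{\i}k's estimate (\ref{three}) for three points, and Moshchevitin's estimate (\ref{four}) for four points. The simplification lies in how they are reached. Changing the sequence of approximations replaces Lemmas 1--3 of \cite{M}, with all their Euclidean geometry, by the few lines of our Lemma 1. The case analysis in Section 6 of \cite{M} and the separate non-vanishing statement in its Lemma 4 are replaced by one determinant estimate, in our Lemma 2. Apart from linear algebra, we use only Minkowski's convex body theorem in the plane.

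Two ingredients have older relatives. Forcing geometric growth in a sequence of approximations is a classical device (compare \cite[Chapter V]{C}). Following a $2\times2$ determinant along minimal points in a plane goes back to H. Davenport and W.M. Schmidt \cite{DS}.

\sect{3. Approximations that halve the error.}
Theorem 1 is trivial if $\alpha(\Theta)=1$, since $G(1)=1$. It is also trivial if $\beta(\Theta)=\infty$. So from here to the end of Section 7 we fix real numbers $\alpha,\beta$ with
$$
1<\alpha<\alpha(\Theta)\le\beta(\Theta)<\beta .
$$
Then $t^{-\beta}\ll\psi_\Theta(t)\ll t^{-\alpha}$ for $t\ge1$. Implied constants never depend on $t$ or on the indices of the points below. We work in the lattice
$$
\Lambda=\{\bz=(\bx,\bxi):\ \bxi=\Theta\bx-\by,\ \bx\in\mathbb{Z}^2,\ \by\in\mathbb{Z}^n\}\subset\mathbb{R}^{n+2}.
$$

Put $\zeta_0=1$. For $\nu=1,2,\dots$ choose, {\it among the non-zero points of $\Lambda$ with $|\bxi|\le\zeta_{\nu-1}/2$, a point $\bz_\nu=(\bx_\nu,\bxi_\nu)$ with the least $|\bx|$}, and put
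$$
X_\nu=|\bx_\nu|,\qquad \zeta_\nu=|\bxi_\nu|.
$$
Such a point exists because $\psi_\Theta(t)\to0$. As $\zeta_\nu<1$, we have $\bx_\nu\ne{\bf 0}$. Hence $\zeta_\nu\ge\psi_\Theta(X_\nu)>0$, and the process continues. By construction,
\begin{equation}\label{mono}
1\le X_\nu\le X_{\nu+1},\qquad 0<\zeta_{\nu+1}\le\zeta_\nu/2 .
\end{equation}
In particular $\bz_\nu$ and $\bz_{\nu+1}$ are not proportional. The minimality of $X_{\nu+1}$ gives $\zeta_\nu/2<\psi_\Theta(X_{\nu+1}/2)$ whenever $X_{\nu+1}\ge2$. Therefore
\begin{equation}\label{exp}
X_\nu^{-\beta}\ll\zeta_\nu\ll X_{\nu+1}^{-\alpha},
\end{equation}
and $X_\nu\to\infty$ because $\zeta_\nu\to0$.

We write $|{\bf w}_1\wedge\dots\wedge{\bf w}_r|$ for the largest absolute value of an $r\times r$ minor of the matrix with rows ${\bf w}_1,\dots,{\bf w}_r$. For independent integer vectors it is at least $1$. Since $\Lambda$ is the image of $\mathbb{Z}^{n+2}$ under a fixed invertible linear map,
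\begin{equation}\label{wedge}
|{\bf w}_1\wedge\dots\wedge{\bf w}_r|\gg1\quad\text{for linearly independent }{\bf w}_1,\dots,{\bf w}_r\in\Lambda .
\end{equation}

\sect{4. Two pairs of successive points in one plane.}

\medskip
{\bf Lemma 1.}\,\,{\it If $\bz_\nu,\bz_{\nu+1},\bz_{k-1},\bz_k$ lie in a two-dimensional linear subspace $\pi$, then}
\begin{equation}\label{plane}
\zeta_\nu X_{\nu+1}\le12\,\zeta_{k-1}X_k .
\end{equation}

Proof.
Choose coordinates $i,j$ with $|x_{\nu+1,i}|=X_{\nu+1}$ and $|\xi_{\nu,j}|=\zeta_\nu$, and consider the minor $D(\bz,\bz')=\xi_jx_i'-\xi_j'x_i$. By (\ref{mono}),
$$
|D(\bz_\nu,\bz_{\nu+1})|\ge\tfrac12\zeta_\nu X_{\nu+1},\qquad
|D(\bz_{k-1},\bz_k)|\le\tfrac32\zeta_{k-1}X_k .
$$
So $D$ is a non-zero alternating form on $\pi$, and we use it to measure area there. The parallelogram
$$
\{s\bz_\nu+t\bz_{\nu+1}:\ 2|s|+|t|<1\}
$$
has area $|D(\bz_\nu,\bz_{\nu+1})|$. By (\ref{mono}) its points satisfy $|\bx|<X_{\nu+1}$ and $|\bxi|<\zeta_\nu/2$. By the choice of $\bz_{\nu+1}$, it therefore contains no non-zero point of $\Lambda$. Minkowski's theorem for the lattice $\mathbb{Z}\bz_{k-1}+\mathbb{Z}\bz_k$ now gives
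$$
|D(\bz_\nu,\bz_{\nu+1})|\le4\,|D(\bz_{k-1},\bz_k)|,
$$
and (\ref{plane}) follows. $\Box$

\sect{5. Dimension of the span of the sequence.}

\medskip
{\bf Lemma 2.}\,\,{\it For every $N\ge1$ the points $\bz_\nu$, $\nu\ge N$, span a space of dimension at least four.}

\medskip
Proof.
Write $\bxi_\nu=\Theta\bx_\nu-\by_\nu$. Let $({\bf a},{\bf b})\in\mathbb{Q}^2\times\mathbb{Q}^n$ be orthogonal to all the integer vectors $(\bx_\nu,\by_\nu)$, $\nu\ge N$, and put ${\bf c}={\bf a}+\Theta^\top{\bf b}$. Then ${\bf c}\cdot\bx_\nu={\bf b}\cdot\bxi_\nu$ for $\nu\ge N$.

Suppose that ${\bf c}\ne{\bf 0}$. Then $\bx_\nu$ and $\bx_{\nu+1}$ lie within $O(\zeta_\nu)$ of the line ${\bf c}^\perp\subset\mathbb{R}^2$, so $|\det(\bx_\nu,\bx_{\nu+1})|\ll\zeta_\nu X_{\nu+1}$, with constants depending on ${\bf a},{\bf b}$. Every other $2\times2$ minor of $\bz_\nu,\bz_{\nu+1}$ contains a $\bxi$-column and so obeys the same bound. Thus
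$$
|\bz_\nu\wedge\bz_{\nu+1}|\ll\zeta_\nu X_{\nu+1}\ll X_{\nu+1}^{1-\alpha}\to0,
$$
contrary to (\ref{wedge}).

Hence ${\bf c}={\bf 0}$, which means that $({\bf a},{\bf b})$ is a rational linear relation between the $n+2$ vectors (\ref{rows}). By hypothesis these relations form a space of dimension at most $n-2$. So the vectors $(\bx_\nu,\by_\nu)$, $\nu\ge N$, have rank at least four, and the same is true of the points $\bz_\nu$. $\Box$

\sect{6. Three and four independent points.}

\medskip
{\bf Lemma 3.}\,\,{\it There are pairs $\nu<k$, with $\nu$ arbitrarily large, such that $\bz_\nu,\dots,\bz_k$ span a two-dimensional subspace and}
\begin{align}
1&\ll\zeta_{\nu-1}X_\nu X_{\nu+1},\label{three}\\
1&\ll\zeta_{\nu-1}\zeta_{k-1}X_kX_{k+1}.\label{four}
\end{align}

Proof.
Given $N$, use Lemma 2 to take a shortest block $\bz_{\nu-1},\bz_\nu,\dots,\bz_{k+1}$ of rank at least four with $\nu>N$. Removing either end point lowers the rank to three. So the rank is exactly four, and neither end point lies in the span of the other points of the block. Consequently $\bz_\nu,\dots,\bz_k$ span a plane, and $\bz_{\nu-1},\bz_{k+1}$ are independent modulo this plane. Each of the pairs $\bz_\nu,\bz_{\nu+1}$ and $\bz_{k-1},\bz_k$ is a basis of the plane. Hence (\ref{wedge}) applies to both
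$$
\bz_{\nu-1}\wedge\bz_\nu\wedge\bz_{\nu+1}
\qquad\text{and}\qquad
\bz_{\nu-1}\wedge\bz_{k-1}\wedge\bz_k\wedge\bz_{k+1}.
$$
A term in the expansion of a minor takes one coordinate from each point, and at most two of these are $\bx$-coordinates. The ratio $X_l/\zeta_l$ exceeds $1$ and increases with $l$. So the bound for such a term is largest when the last two points supply the $\bx$-coordinates. This gives (\ref{three}) and (\ref{four}). $\Box$

\sect{7. Proof of Theorem 1.}
Take $\nu<k$ from Lemma 3. By (\ref{three}) and (\ref{exp}) we have $X_{\nu+1}\gg X_\nu^{\alpha-1}$. Also $X_{\nu+1}\ge X_\nu$, so $X_{\nu+1}\gg X_\nu^\mu$. Now Lemma 1 and (\ref{exp}) give
$$
X_\nu^{\mu-\beta}\ll\zeta_\nu X_{\nu+1}\ll\zeta_{k-1}X_k\ll X_k^{1-\alpha}.
$$
Next, (\ref{exp}) implies $X_{k+1}\ll X_k^{\beta/\alpha}$, so (\ref{four}) gives
$$
X_\nu^\alpha\ll X_k^{1-\alpha}X_{k+1}\ll X_k^{1-\alpha+\beta/\alpha}.
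$$
Since $\beta>\alpha>\mu$, these two estimates combine into
$$
X_k^{\alpha(\alpha-1)}\ll X_\nu^{\alpha(\beta-\mu)}\ll X_k^{(\beta-\mu)(1-\alpha+\beta/\alpha)}.
$$
As $X_k$ can be arbitrarily large, we conclude that
$$
(\beta-\mu)\bigl(\beta-\alpha(\alpha-1)\bigr)\ge\alpha^2(\alpha-1).
$$
The number $\mu$ lies between the roots of (\ref{eq}) and $\beta>\mu$, so $\beta\ge G(\alpha)$. Letting $\alpha\to\alpha(\Theta)$ and $\beta\to\beta(\Theta)$ completes the proof. $\Box$

\sect{8. An example for Remark 1.}
This section plays no part in the proof above. It shows that the misprinted bound $\alpha^2$ fails: {\it there is a matrix satisfying the hypotheses of Theorem 1 with}
$$
\alpha(\Theta)=\frac32,\qquad\beta(\Theta)=\frac{17}{8}<\alpha(\Theta)^2 .
$$
Adding zero rows changes neither the exponents nor the rank of (\ref{rows}), so it suffices to take $n=2$.

Let $h_1(t)\le\dots\le h_4(t)$ be the logarithms of the successive minima of the box $|\bx|\le e^t$, $|\bxi|\le e^{-t}$ with respect to $\Lambda$. The exponents are recovered from the standard formulas (see \cite[Section 3.1]{MMS})
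\begin{equation}\label{dani}
\limsup_{t\to\infty}\frac{h_1(t)}t=\frac{1-\alpha(\Theta)}{1+\alpha(\Theta)},\qquad
\liminf_{t\to\infty}\frac{h_1(t)}t=\frac{1-\beta(\Theta)}{1+\beta(\Theta)}.
\end{equation}
We use the $2\times2$ case of the existence theorem for templates, with the time variable rescaled by a factor of two.

\medskip
{\bf Theorem B.} (T. Das, L. Fishman, D. Simmons, M. Urba\'nski \cite{DFSU})\,\,{\it Let $f_1\le\dots\le f_4$ be continuous piecewise linear functions on $[0,\infty)$ with sum zero and with slopes in $[-1,1]$. Suppose that on every interval where $f_j<f_{j+1}$ the function $F_j=f_1+\dots+f_j$ is convex, with slopes in $\{-1,1\}$ for $j=1,3$ and in $\{-2,0,2\}$ for $j=2$. Then there is a $2\times2$ matrix $\Theta$ for which all the differences $h_j-f_j$ are bounded.}

\medskip
Define $f_j$ on $[0,60]$ by linear interpolation in the table
$$
\begin{array}{c|rrrrrrrrr}
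t&0&8&20&25&33&45&48&54&60\\ \hline
f_1&0&0&-4&-9&-9&-9&-12&-18&-12\\
f_2&0&0&-4&-9&-9&-9&-6&-6&-12\\
f_3&0&0&-4&1&9&-3&-6&-6&-12\\
f_4&0&0&12&17&9&21&24&30&36
\end{array}
$$
and extend it by $f_j(3t)=3f_j(t)$ for $t\ge20$. Up to this scaling, the intervals to be checked are the following.
\begin{itemize}
\item We have $f_1<f_2$ on $(45,60)$, where $F_1$ has slope $-1$ and then $1$.
\item We have $f_2<f_3$ on $(20,48)$, where $F_2$ has slope $-2$ and then $0$.
\item We have $f_3<f_4$ on $(8,33)$ and on $(33,99)$. On each of them $F_3$ has slope $-1$ and then $1$.
\end{itemize}
So Theorem B provides a matrix $\Theta$. On $[20,60]$ the ratio $f_1(t)/t$ has maximum $-1/5$ and minimum $-9/25$. By (\ref{dani}), $\alpha(\Theta)=3/2$ and $\beta(\Theta)=17/8$.

Finally, suppose that ${\bf a}+\Theta^\top{\bf b}={\bf 0}$ for a non-zero integer vector $({\bf a},{\bf b})$. Then ${\bf b}\cdot\bxi=-{\bf a}\cdot\bx-{\bf b}\cdot\by$ is a non-zero linear form taking integer values on $\Lambda$. Among any four independent points of $\Lambda$, one would then have $|\bxi|\gg1$, so $h_4(t)\ge t-O(1)$. But $f_4(t)=3t/5$ at $t=20\cdot3^l$ for all integers $l\ge0$. Hence the four vectors (\ref{rows}) are independent over $\mathbb{Q}$, as required.

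\end{document}
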